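\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\comp}{\mathbin{\#}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of the thin filler characterisation of cubical nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A direct proof is given of Steiner's theorem that the cubical nerve
is an equivalence from strict omega-categories to complete
stratified precubical sets. The equivalence of Al-Agl, Brown and
Steiner, on which the original proof rests, is not used. Instead, a
morphism between globular cubes is extended to all cubes by undoing
one elementary folding at a time. The cubical identities required
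for this are all identities between edges or between squares.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The subject of this paper is a theorem of Steiner~\cite{Thin}, which
identifies strict $\omega$-categories with precubical sets in which
certain boxes and shells have unique thin fillers. Steiner shows
that such a precubical set amounts to a cubical $\omega$-category
with connections, and then applies the theorem of Al-Agl, Brown and
Steiner~\cite{ABS} that these are equivalent to $\omega$-categories.
Much of the difficulty lies in the second step. It requires a study
of a total folding operation, which turns cubes into globes,
including its relation to compositions and the braid relations among
its factors.

We replace both steps by one argument. The globular cubes in a
complete stratified precubical set~$X$ form an
$\omega$-category~$GX$. We show that $G$ is fully faithful and that
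$GN\cong\id$, where $N$ is the nerve. Two things make this short.
First, $X$ remains complete when its first $p$ and last $q$
directions are treated as parameters. Cubical identities therefore
need to be proved only for edges and squares, and operations in
different directions commute by naturality. Second, a morphism
$GX\to GY$ can be extended to all $n$-cubes through a sequence of
subsets of~$X_n$, each closed under composition and each sent into
its predecessor by a single folding of squares. We never need a
formula for the total folding of a composite, or any relation
between different foldings, and we never have to construct a
morphism from the free $\omega$-category on a cube to~$GX$. The only
results quoted are the description of the generators of these free
$\omega$-categories and the freeness theorem of~\cite{Chain}, which
are also the starting point of~\cite{Thin}.

Several ingredients are taken from earlier work and proved again
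here. The proof that nerves are complete is Steiner's~\cite{Thin},
in condensed form. So are the definitions of degeneracies,
connections and composites by thin fillers, and the argument for
associativity. Folding goes back to Brown and Higgins~\cite{BH}. The
elementary foldings, the order in which we apply them, and the
$\omega$-category of globular cubes are as in~\cite{ABS}; for the
recovery of a cube from its faces and its folding see
also~\cite{Hig}. The facts about folded squares belong to Spencer's
theory of double categories with connections (\cite{Spe},
\cite{BM}). Verity's proof of the simplicial analogue~\cite{V} uses
path objects, similar to our parameter directions, and also proceeds
by showing that a functor in the direction opposite to the nerve is
fully faithful. Campion~\cite{Cam} and Gepner and Heine~\cite{GH}
give a different cubical description of higher categories, in which
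all $\omega$-functors between cubes act as operations; we do not use
it.

The theorem is stated in Section~\ref{S2}. The functor~$N$ is
treated in Section~\ref{S3}, apart from one calculation which is
left to Section~\ref{S6}, and $G$ is constructed in
Section~\ref{S4}. Section~\ref{S5} contains the extension argument
and finishes the proof.

\section{Statement of the theorem} \label{S2}

An \emph{$\omega$-category} is a set~$C$ carrying category
structures $\comp_0,\comp_1,\ldots$, with source and target
identities $d_p^-x$ and $d_p^+x$; thus $x\comp_py$ is defined when
$d_p^+x=d_p^-y$. Any two of the structures must commute, in the
sense that the source, target and composition of one are functors
for the other. The sets $C(p)$ of identities for~$\comp_p$ must
increase with~$p$ and have union~$C$.

\begin{definition}
A \emph{precubical set}~$X$ consists of sets $X_0,X_1,\ldots$ of
\emph{cubes} and operations
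$\partial_i^\alpha\colon X_n\to X_{n-1}$, for $1\leq i\leq n$ and
$\alpha=\pm$, with
$\partial_i^\alpha\partial_j^\beta
=\partial_j^\beta\partial_{i+1}^\alpha$ for $i\geq j$. It is
\emph{stratified} if some cubes of positive dimension are designated
as \emph{thin}. Morphisms commute with the $\partial_i^\alpha$ and,
in the stratified case, preserve thinness.
\end{definition}

We index faces by words. Let $Q^n$ be the precubical set whose
$p$-cubes are the words of length~$n$ in the letters $-,+,*$ with
exactly $p$ stars, where $\partial_i^\alpha$ changes the $i$th star
to~$\alpha$. Let $u_n$ be the word consisting of $n$ stars. An
$n$-cube~$x$ of~$X$ is the same as a precubical map $Q^n\to X$,
written $w\mapsto x_w$. We call the $x_w$, including $x$ itself, the
\emph{faces} of~$x$, and we say that $x_w$ \emph{retains
direction~$i$} if the $i$th letter of~$w$ is a star.

\begin{definition}
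An \emph{$n$-shell} in~$X$ is a precubical map to~$X$ from
$S^n=Q^n\setminus\{u_n\}$. An \emph{$n$-box
opposite~$\partial_k^\gamma$} is a precubical map to~$X$ from
$S^n\setminus\{\partial_k^\gamma u_n\}$. The value of a shell or
box~$s$ at $\partial_i^\alpha u_n$ is written~$s_i^\alpha$. A
\emph{filler} is an extension to~$Q^n$.
\end{definition}

\begin{definition}
A word is \emph{$\alpha$-extreme} if each sign in it is
$(-)^r\alpha$, where $r$ is the number of stars to the left of that
sign. A word is \emph{complementary to~$\partial_k^\gamma$} if its
$k$th letter is a star and changing this star to~$-\gamma$ gives an
extreme word. Equivalently, its $k$th letter is a star and each sign
in it is $-(-)^r\gamma$, where $r$ is the number of stars strictly
between that sign and position~$k$.
\end{definition}

\begin{definition}
Let $X$ be stratified. An $n$-box~$b$ opposite~$\partial_k^\gamma$
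is \emph{admissible} if $b_w$ is thin for all $w\neq u_n$
complementary to~$\partial_k^\gamma$. A shell~$s$ is
\emph{admissible} if there are $\partial_k^\gamma$ and
$\partial_l^\delta$ with $(-)^k\gamma\neq(-)^l\delta$ such that
$s_k^\gamma=s_l^\delta$ and such that $s$ restricts to admissible
boxes opposite both operations. We call $X$ \emph{complete} if
\begin{enumerate}
\item[(i)] each admissible box or shell has exactly one thin filler;
\item[(ii)] whenever $b$ is an admissible box
opposite~$\partial_k^\gamma$ with all $b_i^\alpha$ thin, its thin
filler~$x$ has $\partial_k^\gamma x$ thin.
\end{enumerate}
\end{definition}

\begin{remark}
These are the definitions of~\cite{Thin}. There the word with signs
$\alpha(1),\ldots,\alpha(p)$ in positions $i(1)<\cdots<i(p)$ appears
as the operation
$\partial_{i(1)}^{\alpha(1)}\cdots\partial_{i(p)}^{\alpha(p)}$, and
the number of stars to the left of the $r$th sign appears as
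$i(r)-r$. The condition $(-)^k\gamma\neq(-)^l\delta$ means that the
two face operations are distinct and not complementary.
\end{remark}

The cubical nerve~$N$ is defined in the next section. Our aim is the
following theorem.

\begin{theorem}[Steiner] \label{main}
The functor~$N$ is an equivalence from the category of
$\omega$-categories to the category of complete stratified
precubical sets.
\end{theorem}

We show that $N$ takes complete values (Theorem~\ref{nerve}), that
there is a functor~$G$ in the other direction
(Theorem~\ref{globular}), that $G$ is fully faithful
(Theorem~\ref{ff}), and that $GN\cong\id$ (Theorem~\ref{GN}). It
follows that $G$ is an equivalence with quasi-inverse~$N$.

\section{From omega-categories to stratified precubical sets}
\label{S3}

We first recall what we need from~\cite{Chain}. Let $K$ be a chain
complex of free abelian groups with a chosen basis, augmented by
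sending each basis element of degree~$0$ to~$1$. The
$\omega$-category $\nu K$ consists of the tables
$$z=(z_0^-,z_0^+\mid z_1^-,z_1^+\mid\ldots\,)$$
with finitely many non-zero entries, where $z_q^\alpha$ is a sum of
basis elements of degree~$q$, the $z_0^\alpha$ have
augmentation~$1$, and $\partial z_{q+1}^\alpha=z_q^+-z_q^-$. The
table $d_p^\alpha z$ agrees with~$z$ below degree~$p$, has both
entries $z_p^\alpha$ in degree~$p$, and vanishes above. Composition
is given by $y\comp_pz=y-d_p^+y+z$. The \emph{atom}
$\langle w\rangle$ of a basis element of degree~$p$ is the table
which vanishes above degree~$p$, has both entries~$w$ in degree~$p$,
and for $q<p$ has $\langle w\rangle_q^-$ and $\langle w\rangle_q^+$
equal to the negative and positive parts of
$\partial\langle w\rangle_{q+1}^\pm$.

We use two kinds of complex. A precubical subset~$K$ of~$Q^n$ is
treated as a complex with basis~$K$ and boundary
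$\sum_i(-1)^{i-1}(\partial_i^+-\partial_i^-)$. In this way $Q^n$
becomes the $n$th tensor power of~$Q^1$, and
by~\cite[Example~3.10]{Chain}
\begin{equation} \label{atom}
\langle u_n\rangle_q^\alpha
 =\text{the sum of the $\alpha$-extreme words with $q$ stars}.
\end{equation}
For $p<n$ there is also the complex $P_{n,p}$ of two composable
$n$-globes \cite[Example~3.9]{Chain}. Its basis consists of
$a_n,b_n$ in degree~$n$ and $a_q^\pm,b_q^\pm$ in each degree $q<n$,
with the identifications $a_p^+=b_p^-$ and $a_q^\alpha=b_q^\alpha$
for $q<p$. An element named~$a$ in degree $q+1$ has boundary
$a_q^+-a_q^-$, and likewise for~$b$. All these complexes have
strongly loop-free unital bases, so
\cite[Proposition~5.4 and Theorem~6.1]{Chain} give the following.

\begin{theorem} \label{free}
Let $K$ be a precubical subset of~$Q^n$ or one of the $P_{n,p}$.
Then the atoms belong to $\nu K$, and the following hold.
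\begin{enumerate}
\item[(i)] Each $z\in(\nu K)(q)$ is a composite of atoms
$\langle w\rangle$ such that $w$ is a term of~$z_q^\pm$ or has
degree less than~$q$.
\item[(ii)] The atoms generate $\nu K$ freely. That is, a morphism
$x\colon\nu K\to C$ is specified by choosing, in order of increasing
degree~$q$, an arbitrary element $x\langle w\rangle\in C(q)$ for
each basis element~$w$, subject when $q>0$ to
$d_{q-1}^\alpha x\langle w\rangle
=x(d_{q-1}^\alpha\langle w\rangle)$.
\end{enumerate}
\end{theorem}

In particular, morphisms $\nu P_{n,p}\to C$ correspond to
$\comp_p$-composable pairs in $C(n)$.

\begin{definition}
The \emph{cubical nerve} $NC$ has $(NC)_n=\hom(\nu Q^n,C)$, with
face operations induced by the face inclusions $Q^{n-1}\to Q^n$. For
an $n$-cube~$x$ we put $[x]=x\langle u_n\rangle\in C(n)$, and for
$n>0$ we call $x$ thin if $[x]\in C(n-1)$.
\end{definition}

For a precubical subset~$K$ of~$Q^n$, restriction to faces is a
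bijection from morphisms $\nu K\to C$ to precubical maps $K\to NC$.
This follows by induction on the size of~$K$. Indeed, let $w\in K$
have maximal degree~$q$, and apply the inductive hypothesis to
$K\setminus\{w\}$ and to~$S^q$. By Theorem~\ref{free}(ii), both
kinds of extension of a map~$x$ from $K\setminus\{w\}$ to~$K$
correspond to the elements of $C(q)$ having, if $q>0$, source and
target $x(d_{q-1}^\mp\langle w\rangle)$.

We may therefore regard shells and boxes in $NC$ as morphisms of
$\omega$-categories. For an $n$-shell~$s$ with $n>0$ put
$d^\alpha s=s(d_{n-1}^\alpha\langle u_n\rangle)$.
Theorem~\ref{free}(ii) describes the fillers of~$s$.

\begin{proposition} \label{fillers}
The function $x\mapsto[x]$ is a bijection from the fillers of~$s$ to
the elements $c\in C(n)$ with $d_{n-1}^\alpha c=d^\alpha s$ for both
signs~$\alpha$. Hence $s$ has exactly one thin filler if
$d^-s=d^+s$, and none otherwise.
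\end{proposition}

Admissibility enters through the next result, whose proof is in
Section~\ref{S6}.

\begin{theorem} \label{collapse}
Let $b$ be an admissible $n$-box in $NC$
opposite~$\partial_k^\gamma$. Put $\sigma=\partial_k^\gamma u_n$ and
$\beta=(-)^{k-1}\gamma$.
\begin{enumerate}
\item[(i)] Every shell~$s$ extending~$b$ satisfies
$d^\beta s=s\langle\sigma\rangle=[s_k^\gamma]$.
\item[(ii)] If $n\geq2$, then
$b(d_{n-2}^\alpha\langle\sigma\rangle)
=b(d_{n-2}^\alpha\langle u_n\rangle)$ for both signs~$\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{nerve}
For every $\omega$-category~$C$, the nerve $NC$ is complete.
\end{theorem}

\begin{proof}
If $s$ is an admissible shell, then Theorem~\ref{collapse}(i) shows
that $d^-s$ and $d^+s$ are $[s_k^\gamma]$ and $[s_l^\delta]$ in some
order. They are equal, so $s$ has a unique thin filler.

Let $b$, $\sigma$ and~$\beta$ be as in Theorem~\ref{collapse}. The
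word~$\sigma$ is not $(-\beta)$-extreme, so
$c=b(d_{n-1}^{-\beta}\langle u_n\rangle)\in C(n-1)$ is defined. By
part~(i), a shell~$s$ extending~$b$ has a thin filler if and only if
$s\langle\sigma\rangle=c$. By part~(ii) and Theorem~\ref{free}(ii)
there is exactly one such shell. So $b$ has a unique thin
filler~$x$, and $[\partial_k^\gamma x]=c$. If all the $b_i^\alpha$
are thin, then $n\geq2$ and $b$ sends every atom into $C(n-2)$. In
that case $c\in C(n-2)$, so $\partial_k^\gamma x$ is thin.
\end{proof}

\section{From stratified precubical sets to omega-categories}
\label{S4}

In this section $X$ is a complete stratified precubical set. We
start with the construction that reduces our calculations to low
dimensions.

\begin{definition}
For $p,q\geq0$, the stratified precubical set $X^{p,q}$ has
$X_{p+m+q}$ as its set of $m$-cubes, with face operations
$\partial_{p+1}^\alpha,\ldots,\partial_{p+m}^\alpha$. These $m$
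directions are \emph{inner} and the others are \emph{outer}. For
$m>0$, an $m$-cube is thin in $X^{p,q}$ if every one of its faces
which retains all the inner directions is thin in~$X$.
\end{definition}

\begin{proposition} \label{shift}
Each $X^{p,q}$ is complete.
\end{proposition}

\begin{proof}
Since $(X^{p,q})^{p',q'}=X^{p+p',q+q'}$, we need only consider
$X^{0,1}$ and $X^{1,0}$. We treat the first; for the second, write
the extra letter on the left.

Let $b$ be an admissible $m$-box or $m$-shell in $X^{0,1}$. Its two
ends in the outer direction are admissible $m$-boxes or
$m$-shells~$b^\pm$ in~$X$, with unique thin fillers~$x^\pm$.
Adjoining $x^\pm$ to~$b$ gives an $(m+1)$-box or $(m+1)$-shell~$b'$
in~$X$, and the thin fillers of~$b$ are exactly the thin fillers
of~$b'$.

We check that $b'$ is admissible. For $k\leq m$, a word of length
$m+1$ complementary to~$\partial_k^\gamma$ has the form $w\lambda$,
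where $\lambda$ is a letter and $w$ is complementary
to~$\partial_k^\gamma$. If $w\neq u_m$, then $b'_{w\lambda}$ is thin
because $b_w$ is thin in $X^{0,1}$. If $w=u_m$ and $\lambda=\pm$,
then $b'_{w\lambda}=x^\pm$ is again thin. In the case of a shell,
the two equal faces of~$b$ are equal faces of~$b'$. So $b$ has a
unique thin filler.

If $b$ is a box with all $b_i^\alpha$ thin in $X^{0,1}$, then the
second completeness condition in~$X$ applies to $b'$, $b^-$
and~$b^+$. The remaining face of the filler and its two ends are
therefore thin in~$X$, so that face is thin in $X^{0,1}$.
\end{proof}

We call cubes of dimension $0$, $1$, $2$ vertices, edges and
squares. A $1$-shell with equal vertices is admissible, so each
vertex~$v$ carries a unique thin loop~$1_v$, which we usually write
as~$1$. All $1$-boxes are admissible, so there are no other thin
edges.

We list the \emph{sides} of a square~$x$ as
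$(\partial_1^-x,\partial_1^+x;\partial_2^-x,\partial_2^+x)$ and
picture them as left, right, bottom and top. A $2$-box
opposite~$\partial_1^\gamma$ is admissible when its
$\partial_2^{-\gamma}$ side is thin, and similarly with $1$ and~$2$
exchanged. For any edge~$a$, the shells
\begin{equation} \label{four}
(a,a;1,1),\qquad(1,1;a,a),\qquad(a,1;a,1),\qquad(1,a;1,a)
\end{equation}
are therefore admissible. We denote their thin fillers by
$\epsilon_1a$, $\epsilon_2a$, $\Gamma^-a$, $\Gamma^+a$ respectively.
If the edge~$a$ ends where the edge~$b$ starts, there is a unique
thin square $T(a,b)$ with right side~$b$, bottom~$a$ and top~$1$.
Its left side runs from the start of~$a$ to the end of~$b$, and we
call it the \emph{composite}~$ab$. By uniqueness, morphisms of
complete stratified precubical sets preserve all these
constructions.

\begin{definition}
For $1\leq i\leq n$, regard $X_{n-1}$ and $X_n$ as the vertices and
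edges of $X^{i-1,n-i}$. We write $\epsilon_iv$ for $1_v$ and
$x\circ_iy$ for $xy$, and we put
$e_i^\alpha=\epsilon_i\partial_i^\alpha\colon X_n\to X_n$. A cube is
\emph{$i$-degenerate} if it has the form $\epsilon_iv$, or
equivalently if all its faces retaining direction~$i$ are thin.
\end{definition}

This agrees with the earlier meaning of $\epsilon_1a$ and
$\epsilon_2a$.

\begin{proposition} \label{thincomp}
A composite $x\circ_iy$ of thin $n$-cubes of~$X$ is thin.
\end{proposition}

\begin{proof}
Form $t=T(x,y)$ in $X^{i-1,n-i}$ and view it as an $(n+1)$-cube
of~$X$. The face $t_w$ is thin whenever $w$ has $*$ in position~$i$
and $*$ or~$+$ in position $i+1$. This covers all words
complementary to~$\partial_i^-$, so $t$ is the thin filler of an
admissible box opposite~$\partial_i^-$. It also covers all the
$n$-dimensional faces in that box other than $x$ and~$y$. Hence
$\partial_i^-t=x\circ_iy$ is thin.
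\end{proof}

From now on, when we say that operations in different directions
commute, the renumbering caused by inserting or deleting a direction
is understood.

\begin{proposition} \label{outer}
Let $j$ be an outer direction of $Z=X^{p,q}$, and let $Z'$ be the
object $X^{p-1,q}$ or $X^{p,q-1}$ obtained by omitting it. Then
$$\partial_j^\alpha\colon Z\to Z',\qquad
 \epsilon_j\colon Z'\to Z,\qquad
 \circ_j\colon Z\times_{Z'}Z\to Z$$
are morphisms of complete stratified precubical sets, where a
composable pair is thin if both its members are thin.
\end{proposition}

\begin{proof}
For $\partial_j^\alpha$ this is immediate. The pullback is then
complete, since fillers chosen in the two components have the same
image in~$Z'$ by uniqueness. It also follows that face operations in
any direction commute with degeneracies and composites in any other
direction. Thus $\epsilon_j$ and $\circ_j$ commute with the inner
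face operations.

As for thinness, consider faces retaining all the inner directions.
Such a face of $\epsilon_jx$ is $j$-degenerate or is such a face
of~$x$. Such a face of $x\circ_jy$ is such a face of $x$ or of~$y$,
or is a composite of two of them, to which
Proposition~\ref{thincomp} applies.
\end{proof}

\begin{proposition} \label{nfold}
The operations $\circ_1,\ldots,\circ_n$ are pairwise commuting
category structures on~$X_n$, with source and target identities
given by the $e_i^\alpha$.
\end{proposition}

\begin{proof}
Commutation follows from Proposition~\ref{outer}, because morphisms
preserve thin loops and composites of edges. By
Proposition~\ref{shift}, the category axioms need only be checked
for edges. We have $T(1,a)=\epsilon_1a$ and $T(a,1)=\Gamma^-a$,
whence $1a=a=a1$. The square $T(a,bc)\circ_1T(b,c)$ is thin and has
sides $(a(bc),c;ab,1)$. It is therefore $T(ab,c)$, and so
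$a(bc)=(ab)c$.
\end{proof}

\begin{definition}
An $n$-cube~$x$ is \emph{flat at~$i$} if $\partial_i^\pm x$, or
equivalently $e_i^\pm x$, are $j$-degenerate for all $j<i$. For
$J\subset\{1,\ldots,n\}$, let $X_n(J)$ be the set of $n$-cubes flat
at every member of~$J$. The members of $G_nX=X_n(\{1,\ldots,n\})$
are called \emph{globular}.
\end{definition}

Every cube is flat at~$1$. By Proposition~\ref{nfold}, the
$j$-degenerate $n$-cubes are closed under all the operations
$e_l^\beta$ and~$\circ_l$. \emph{Each $X_n(J)$ is therefore closed
under these operations too}: for $l\neq i$ they commute
with~$e_i^\alpha$, and for $l=i$ they produce no new faces in
direction~$i$.

The injection $\epsilon_1\colon X_{n-1}\to X_n$ carries $e_i^\alpha$
and $\circ_i$ to $e_{i+1}^\alpha$ and $\circ_{i+1}$. So
$\epsilon_1x$ is globular if and only if $x$ is globular. We use
$\epsilon_1$ to identify $G_{n-1}X$ with the set of $1$-degenerate
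members of $G_nX$, and we put $GX=\bigcup_nG_nX$.

\begin{theorem} \label{globular}
The set $GX$ is an $\omega$-category, functorially in~$X$, where
$d_p^\alpha=e_{n-p}^\alpha$ and $\comp_p=\circ_{n-p}$ on $G_nX$ for
$n>p$. Moreover $(GX)(n)=G_nX$. If $x\in G_nX$ with $n>0$, then
$\partial_i^\alpha x$ belongs to $G_{n-1}X$ and equals
$d_{n-i}^\alpha x$ in $GX$, and $x$ is thin if and only if
$x\in(GX)(n-1)$.
\end{theorem}

\begin{proof}
The formulae are compatible with the identifications, and give
commuting category structures by Proposition~\ref{nfold}. An
$i$-degenerate globular cube~$x$ equals $e_i^-x$, so it is
$j$-degenerate for all $j<i$. Removing one factor~$\epsilon_1$ at a
time, we see that the identities for~$\comp_n$ are exactly the
members of $G_nX$. Hence $GX$ is an $\omega$-category.

If an $n$-cube is both $j$-degenerate and $(j+1)$-degenerate, then
as a square in $X^{j-1,n-j-1}$ it has four thin sides, which must
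all be the same loop. Applying this to $y=e_i^\alpha x$, where $x$
is globular, gives
$\partial_1^\alpha y=\cdots=\partial_i^\alpha y=\partial_i^\alpha x$.
Thus $y=\epsilon_1\partial_i^\alpha x$, which is the assertion about
faces. Finally, the proper faces of~$x$ retaining direction~$1$ are
thin, by flatness at $2,\ldots,n$. So $x$ is thin exactly when it is
$1$-degenerate.
\end{proof}

\section{The equivalence} \label{S5}

We begin with squares in an arbitrary complete stratified precubical
set. Composites of thin squares are thin, and the shells
in~\eqref{four} have unique thin fillers. Comparing sides therefore
gives
\begin{equation} \label{conn}
\begin{aligned}
 \Gamma^+a\circ_1\Gamma^-a&=\epsilon_2a,&
 \Gamma^+a\circ_1(\epsilon_1a\circ_2\Gamma^+b)&=\Gamma^+(ab),\\
 \Gamma^+a\circ_2\Gamma^-a&=\epsilon_1a,&\qquad
 (\Gamma^-a\circ_2\epsilon_1b)\circ_1\Gamma^-b&=\Gamma^-(ab).
\end{aligned}
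\end{equation}
For the same reason $\epsilon_11_v=\epsilon_21_v=\Gamma^\pm1_v$; we
write $\one$ for this square.

\begin{definition}
The \emph{folding} of a square~$x$ with sides $(a,b;c,d)$ is
$$\psi x=\Gamma^+c\circ_2x\circ_2\Gamma^-d.$$
\end{definition}

The sides of $\psi x$ are $(ad,cb;1,1)$. If $c$ and~$d$ are thin
then $\psi x=x$. From this and~\eqref{conn} we get
$\psi\epsilon_1a=\psi\epsilon_2a=\epsilon_1a$.

In the arrays below, rows are composed from left to right
by~$\circ_1$ and columns from bottom to top by~$\circ_2$. By
Proposition~\ref{nfold}, it does not matter which is done first.

\begin{proposition} \label{foldcomp}
Whenever the composite on the left is defined,
\begin{align*}
 \psi(x\circ_1y)
 &=(\psi x\circ_2\psi e_2^+y)\circ_1(\psi e_2^-x\circ_2\psi y),\\
 \psi(x\circ_2y)
 &=(\psi e_1^-x\circ_2\psi y)\circ_1(\psi x\circ_2\psi e_1^+y).
\end{align*}
\end{proposition}

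\begin{proof}
Let $x$ and~$y$ have sides $(a,b;c,d)$ and $(a',b';c',d')$. In the
two cases use the arrays
$$\begin{bmatrix}
 \Gamma^-d\circ_2\epsilon_1d'&\Gamma^-d'\\
 x&y\\
 \Gamma^+c&\epsilon_1c\circ_2\Gamma^+c'
 \end{bmatrix},
 \qquad
 \begin{bmatrix}
 y\circ_2\Gamma^-d'&\epsilon_1b'\\
 \Gamma^+d&\Gamma^-d\\
 \epsilon_1a&\Gamma^+c\circ_2x
 \end{bmatrix}.$$
Composing the rows first gives the left sides, by~\eqref{conn}.
Composing the columns first gives the right sides.
\end{proof}

\begin{proposition} \label{unfold}
For each $2$-shell $(a,b;c,d)$, folding is a bijection from its
fillers to the fillers of $(ad,cb;1,1)$. The inverse is
$z\mapsto L\circ_1z\circ_1R$, where $L$ and~$R$ are the thin squares
$L=\epsilon_1a\circ_2\Gamma^+d$ and $R=\Gamma^-c\circ_2\epsilon_1b$.
\end{proposition}

\begin{proof}
The sides of $L$ and~$R$ are $(a,ad;1,d)$ and $(cb,b;c,1)$, so
$L\circ_1z\circ_1R$ is defined and fills the given shell. For a
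filler~$x$ of that shell, the two evaluations of
$$\begin{bmatrix}
 \Gamma^+d&\Gamma^-d&\one\\
 \epsilon_1a&x&\epsilon_1b\\
 \one&\Gamma^+c&\Gamma^-c
 \end{bmatrix}$$
give $x=L\circ_1\psi x\circ_1R$. In the other direction,
$\psi L=\epsilon_1(ad)$ and $\psi R=\epsilon_1(cb)$ by~\eqref{conn},
while $e_2^-L$ and $e_2^+R$ have the form~$\one$. The first formula
of Proposition~\ref{foldcomp} therefore reduces to
$\psi(L\circ_1z\circ_1R)=\psi(z\circ_1R)=\psi z=z$.
\end{proof}

For $1\leq k<n$, let $\psi_k\colon X_n\to X_n$ be the folding of
squares in $X^{k-1,n-k-1}$.

\begin{proposition} \label{psik}
The operation $\psi_k$ has the following properties.
\begin{enumerate}
\item[(i)] It commutes with $\partial_j^\alpha$, $e_j^\alpha$ and
$\circ_j$ for $j\neq k,k+1$.
\item[(ii)] A cube~$x$ is thin in~$X$ if and only if $\psi_kx$ is.
\item[(iii)] It fixes globular cubes and $k$-degenerate cubes.
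\item[(iv)] If $J\subset\{k+2,\ldots,n\}$, it maps $X_n(J\cup\{k\})$
into $X_n(J\cup\{k+1\})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(i) follows from Proposition~\ref{outer}. Each of $x$ and
$\psi_kx$ is a composite of the other with thin cubes, which
gives~(ii). The cubes in~(iii), regarded as squares, have thin top
and bottom, so they are fixed.

For~(iv), let $x\in X_n(J\cup\{k\})$. If $i\in J$, then
$e_i^\alpha\psi_kx=\psi_ke_i^\alpha x=e_i^\alpha x$ by (i)
and~(iii), so $\psi_kx$ is flat at~$i$. Also
$e_{k+1}^\alpha\psi_kx=e_{k+1}^\alpha e_k^\alpha x$, both being the
square~$\one$ at the corner $(\alpha,\alpha)$ of~$x$. This cube is
$j$-degenerate for all $j\leq k$, because $e_k^\alpha x$ is. So
$\psi_kx$ is flat at $k+1$.
\end{proof}

We come to the central step.

\begin{theorem} \label{ff}
If $X$ and~$Y$ are complete, then every morphism $g\colon GX\to GY$
is $Gf$ for a unique morphism $f\colon X\to Y$.
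\end{theorem}

\begin{proof}
We construct functions $f\colon X_n\to Y_n$, by induction on~$n$,
which
\begin{enumerate}
\item[(a)] commute with the face operations,
\item[(b)] preserve thinness,
\item[(c)] preserve all the composites~$\circ_j$,
\item[(d)] agree with~$g$ on globular cubes.
\end{enumerate}
On $X_0=G_0X$ we take $f=g$. Suppose that $f$ is defined below
dimension~$n$. In those dimensions it commutes with foldings: it
preserves the squares $\Gamma^\pm a$ of each $X^{p,q}$ by (a)
and~(b), and it preserves composites by~(c).

Call a function $h\colon X_n(J)\to Y_n$ \emph{good} if it satisfies
(a)--(d), where (a) means $\partial_i^\alpha h=f\partial_i^\alpha$.
By Theorem~\ref{globular}, $g$ is a good function for
$J=\{1,\ldots,n\}$. We want one for $J=\emptyset$. We can get from
the first set to the second by repeatedly lowering the least element
by one, and deleting it when it equals~$1$. Deleting~$1$ does not
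change $X_n(J)$. So it is enough to take $1\leq k<n$ and
$J\subset\{k+2,\ldots,n\}$, to put
$$A=X_n(J\cup\{k\}),\qquad A'=X_n(J\cup\{k+1\}),$$
and to construct a good function~$h$ on~$A$ from a good
function~$h'$ on~$A'$.

Regard cubes as squares in the directions $k$ and $k+1$, and write
$\psi$ for the folding in these directions. Let $x\in A$ have sides
$(a,b;c,d)$. Then $\psi x\in A'$, and $h'\psi x$ has sides
$((fa)(fd),(fc)(fb);1,1)$. By Proposition~\ref{unfold} there is a
unique cube $hx$ such that
\begin{equation} \label{defh}
hx\text{ has sides }(fa,fb;fc,fd),\qquad \psi hx=h'\psi x.
\end{equation}
To see that $h$ is good, we use repeatedly the fact that a square is
determined by its sides and its folding.

(a) For the directions $k$ and $k+1$ this is part of~\eqref{defh}.
Let $\partial$ be a face operation in another direction. Then
$\partial hx$ and $f\partial x$ have the same sides, and
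$$\psi\partial hx=\partial h'\psi x=f\partial\psi x
 =\psi f\partial x.$$

(b) If $x$ is thin, then so are $\psi x$, $h'\psi x=\psi hx$ and
$hx$, by Proposition~\ref{psik}(ii).

(c) By (a) and~(b), $h$ takes $i$-degenerate cubes to $i$-degenerate
cubes. Such a cube is determined by a face in direction~$i$, so
$he_i^\alpha=e_i^\alpha h$. Now let $x\circ_jy$ be a composite
in~$A$. By~(a), $hx\circ_jhy$ is defined, and it has the same sides
as $h(x\circ_jy)$ since $f$ preserves composites. It remains to
compare foldings. Proposition~\ref{foldcomp} (if $j$ is $k$ or
$k+1$) or Proposition~\ref{psik}(i) (otherwise) expresses
$\psi(x\circ_jy)$ as a composite of cubes $\psi z$, where each $z$
is one of $x$, $y$, $e_i^-x$, $e_i^+y$. These cubes~$z$ lie in~$A$,
so the $\psi z$ lie in~$A'$, where $h'$ preserves composites. Hence
$\psi h(x\circ_jy)=h'\psi(x\circ_jy)$ is the corresponding composite
of the cubes $h'\psi z=\psi hz$. Since $h$ commutes with the
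$e_i^\alpha$, the same formula in~$Y$ identifies this composite as
$\psi(hx\circ_jhy)$.

(d) If $x$ is globular, then $\psi$ fixes both $x$ and $gx$, so $gx$
satisfies the conditions~\eqref{defh} defining $hx$.

This proves the existence of~$f$. For uniqueness, consider two
morphisms inducing~$g$ which agree below dimension~$n$. Morphisms
commute with folding, so if they agree on~$A'$ then they agree
on~$A$, by Proposition~\ref{unfold}. They agree on $G_nX$, so the
same sequence of steps shows that they agree on~$X_n$.
\end{proof}

\begin{theorem} \label{GN}
The function $x\mapsto[x]$ is a natural isomorphism $GNC\to C$.
\end{theorem}

\begin{proof}
Let $x\in G_nNC$ with $n>0$. Its proper faces retaining
direction~$1$ are thin, so its boxes opposite $\partial_1^-$ and
$\partial_1^+$ are admissible. Theorem~\ref{collapse}(i) gives
$$d_{n-1}^\alpha[x]=[\partial_1^\alpha x].$$
For the thin cube $x=\epsilon_1y$ this says that
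$[\epsilon_1y]=[y]$, so the function is well defined on $GNC$. It is
clearly natural. Since $\partial_1^\alpha x=d_{n-1}^\alpha x$ in
$GNC$, iterating the formula shows that the function commutes with
every~$d_p^\alpha$.

We show by induction that $G_nNC\to C(n)$ is bijective, the case
$n=0$ being clear. The faces $\partial_i^\alpha x=d_{n-i}^\alpha x$
of a globular $n$-cube are determined by $[x]$, by the inductive
hypothesis, so Proposition~\ref{fillers} gives injectivity. Given
$c\in C(n)$, take $y^\alpha\in G_{n-1}NC$ with
$[y^\alpha]=d_{n-1}^\alpha c$. Then $y^-$ and~$y^+$ have the same
proper faces, because $[\partial_i^\beta y^\alpha]=d_{n-1-i}^\beta c$
is independent of~$\alpha$. We can therefore form a shell~$s$ from
the shell of $\epsilon_1y^-$ by changing its $\partial_1^+$ face
to~$y^+$. The faces in directions $2,\ldots,n$ are unchanged, so the
boxes opposite~$\partial_1^\pm$ are still admissible and every
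filler of~$s$ is globular. Thus
$d^\alpha s=[y^\alpha]=d_{n-1}^\alpha c$, and
Proposition~\ref{fillers} provides a globular~$x$ with $[x]=c$.

It remains to show that $[x\comp_py]=[x]\comp_p[y]$ for composable
$x,y\in G_nNC$. We use induction on~$n$, for all~$C$ at once. The
equality is trivial for $p\geq n$, so let $p<n$. The two sides have
the same images under $d_{n-1}^\pm$, directly if $p=n-1$ and by the
inductive hypothesis otherwise. If $C=\nu P_{n,p}$, they are
therefore equal, because the boundary of $P_{n,p}$ is injective in
degree~$n$. In general, the pair $[x],[y]$ is the image of the
generating pair under a morphism $\nu P_{n,p}\to C$. By the
bijectivity just proved, $x,y$ is then the image of a composable
pair in $G_nN\nu P_{n,p}$, and the equality follows by naturality.
\end{proof}

\section{Proof of Theorem \ref{collapse}} \label{S6}

We use the chain homotopy of~\cite[Section~6]{Thin} to build
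$d_{n-1}^\beta\langle u_n\rangle$ from $\langle\sigma\rangle$ by
composing with elements which $b$ sends to identities. Write
$U=\langle u_n\rangle$ and $B=S^n\setminus\{\sigma\}$.

Define homomorphisms $\pi$ and~$D$ on the chains of~$Q^n$ as
follows. If the $k$th letter of~$w$ is a sign, then $\pi w$ is
obtained by setting it equal to~$\gamma$; otherwise $\pi w=0$. If
the $k$th letter of~$w$ is~$-\gamma$, with $r$ stars to its left,
then $Dw$ is obtained by changing it to a star and multiplying by
the sign $-(-)^r\gamma$; otherwise $Dw=0$. We have
$$\partial D+D\partial=\id-\pi;$$
this is immediate for $n=1$, and the general case is its tensor
product with the identities of $Q^{k-1}$ and $Q^{n-k}$.

Put $t_0^\alpha=0$ and $t_{q+1}^\alpha=\alpha DU_q^\alpha$. If an
$\alpha$-extreme word has $k$th letter~$-\gamma$, then
$-(-)^r\gamma=\alpha$. So~\eqref{atom} shows that $t_{q+1}^\alpha$
is a sum of words complementary to~$\partial_k^\gamma$. It also
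shows that $\pi U_q^\alpha=\langle\sigma\rangle_q^\alpha$. Applying
the homotopy formula to~$U_q^\alpha$, we obtain two expressions for
one chain:
$$m_q^\alpha
 =U_q^\alpha-\alpha\,\partial t_{q+1}^\alpha
 =\langle\sigma\rangle_q^\alpha+t_q^-+t_q^+.$$
Let $U_{<q}$ denote the part of~$U$ below degree~$q$. For
$0\leq q\leq n-2$, consider the tables
\begin{align*}
 W_q^-&=(U_{<q}\mid U_q^-,m_q^-\mid t_{q+1}^-,t_{q+1}^-
  \mid0,0\mid\ldots\,),\\
 W_q^+&=(U_{<q}\mid m_q^+,U_q^+\mid t_{q+1}^+,t_{q+1}^+
  \mid0,0\mid\ldots\,).
\end{align*}
The first expression for $m_q^\alpha$ gives the boundary and
augmentation conditions, and the second shows that all the entries
are sums of words. Neither $u_n$ nor~$\sigma$ occurs, so
$W_q^\alpha\in\nu B$. Since $b$ is admissible,
Theorem~\ref{free}(i) shows that $b(W_q^\alpha)$ is a composite of
members of $C(q)$. Thus $b(W_q^\alpha)$ is an identity
for~$\comp_q$.

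Now put $z_0=\langle\sigma\rangle$ and
$$z_{q+1}=W_q^-\comp_qz_q\comp_qW_q^+\qquad(0\leq q\leq n-2).$$
By induction, these composites are defined and $z_q$ is the table
which agrees with~$U$ below degree~$q$, has entries $m_q^-,m_q^+$ in
degree~$q$, and agrees with $\langle\sigma\rangle$ above degree~$q$.
In particular $z_{n-1}$ vanishes above degree $n-1$, so its two
entries in that degree are equal. The only term of $U_{n-1}^\beta$
with a sign in position~$k$ is~$\sigma$, so $t_n^\beta=0$ and
$m_{n-1}^\beta=U_{n-1}^\beta$. Therefore $z_{n-1}=d_{n-1}^\beta U$.

If a shell~$s$ extends~$b$, then $s(z_{q+1})=s(z_q)$ for each~$q$,
because the two outer factors become identities. This proves
part~(i).

For part~(ii) it suffices to show that
$b(d_{n-2}^\alpha z_{q+1})=b(d_{n-2}^\alpha z_q)$ for each~$q$. When
$q<n-2$ this follows in the same way from the equality
$$d_{n-2}^\alpha z_{q+1}
 =W_q^-\comp_qd_{n-2}^\alpha z_q\comp_qW_q^+$$
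in $\nu B$. When $q=n-2$, the elements $d_q^\alpha z_{q+1}$ and
$d_q^\alpha z_q$ are $d_q^\alpha W_q^\alpha$ and
$d_q^{-\alpha}W_q^\alpha$, and $b$ sends both of them to the
identity $b(W_q^\alpha)$. \qed

\end{document}
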